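# Tricritical curve and charged pion condensation in the massive chiral Gross-Neveu model with isospin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tricritical curve of the massive two-flavor chiral Gross-Neveu model in 1+1 dimensions has been computed numerically, with a one-harmonic mean field and no charged pion condensate. We remove both restrictions. For cosh(μ/T) ≤ 2, any isospin chemical potential and any positive bare mass, we prove that the absolute minimum of the grand potential among all periodic mean fields is homogeneous. This region contains a second order pion condensation sheet, but no crystal and no tricritical point, so one end of the published curve is not an equilibrium feature. For the rest of the curve we derive equations in closed form. They contain a second harmonic term missing from the earlier criterion, which resolves a discrepancy with full Hartree-Fock results. The equations are solved in three limits.

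## I. Introduction

The two-flavor chiral Gross-Neveu (GN) model [1], or Nambu–Jona-Lasinio (NJL) model [2] with isospin (isoNJL), has the Lagrangian

$$
\mathcal L=\bar\psi(i\gamma^\mu\partial_\mu-m_b)\psi+\frac{G^2}{2}\left[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\vec\tau\psi)^2\right].\tag{1}
$$

We work in 1+1 dimensions at large $N_c$, where Hartree-Fock (HF) theory applies. With the vacuum fermion mass set to 1, the bare parameters are related to the cutoff $\Lambda$ and the confinement parameter $\gamma$ by

$$
\frac{\pi}{2N_cG^2}=\gamma+\ln\Lambda,\qquad \gamma=\frac{\pi m_b}{2N_cG^2}.\tag{2}
$$

Throughout, $\gamma>0$. The baryon and isospin chemical potentials are $\mu\ge0$ and $\nu\ge0$.

Let us recall what is known. Thies constructed the phase diagram in $(\mu,\nu,T)$ space in Refs. [3–5], assuming that the charged condensate $\vec P_\perp=(P_1,P_2)$ vanishes. The face $\nu=0$ is then the diagram of the massive GN model [6], and the face $\mu=0$ is that of the massive one-flavor NJL model [7]. A crystal phase is bounded by a second order sheet and a first order sheet. The main result of Ref. [5] is the tricritical curve between these sheets, running from the GN face to the NJL face. It was obtained numerically for three values of $\gamma$, using the fourth order almost degenerate perturbation theory of Ref. [8].

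Two questions remain. The first concerns the assumption $\vec P_\perp=0$. Among constant fields, Ebert and Klimenko found charged pion condensation in this same model [9], as expected from QCD at finite isospin density [10]. Plane wave ansätze have also been compared with it [11,12]. We know of no comparison with general periodic fields, such as the crystals of Refs. [4,5]. The second question concerns the method. Near the chiral limit, the tricritical point of Ref. [8] disagrees with the full HF result of Ref. [7]. The difference was attributed to the difficulty of the HF calculation.

The purpose of this paper is to answer both questions analytically. In Sect. II we find the absolute minimum of the grand potential in a large region that includes the entire NJL face. The tool is concavity in the squared Hamiltonian, an idea used by Kennedy and Lieb for lattice fermions [13]. In Sect. III we derive the tricritical condition in closed form, together with a stability test in the charged channel. In Sect. IV we solve these equations in limiting cases and compare with earlier work.

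## II. Constructing the phase diagram with charged condensates

We admit every real, continuously differentiable, periodic mean field $\phi=(S,\vec P)$, with arbitrary period. In a suitable basis the HF Hamiltonian is

$$
H=\sigma_3\hat k+\sigma_1S+\sigma_2\,\vec\tau\cdot\vec P-\nu\tau_3,\qquad \hat k=-i\partial_x .\tag{3}
$$

A bar denotes the spatial average and Tr the trace per unit length. Unless stated otherwise, $T>0$.

### A. Grand potential and squared Hamiltonian

Since $\sigma_3\tau_2H^*\tau_2\sigma_3=-H$, the spectrum is symmetric. The fermions therefore contribute $-\frac12\mathrm{Tr}f(H^2)$ to the grand potential, where

$$
f(u)=T\ln\left[2\cosh(\sqrt u/T)+2\cosh(\mu/T)\right].\tag{4}
$$

We regularize by truncating the product formula for the bracket. Up to a constant, this replaces $f$ by

$$
f_N(u)=2T\sum_{n=0}^{N-1}\ln\left|u-(\mu+i\omega_n)^2\right|,\qquad \omega_n=(2n+1)\pi T,\tag{5}
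$$

and corresponds to $\Lambda=4\pi NT$. Let $H_0$ be $H$ at $\phi=0$. Up to field independent terms, the grand potential per color and unit length is the $N\to\infty$ limit of

$$
\pi\Psi[\phi]=-\frac\pi2\mathrm{Tr}\left[f_N(H^2)-f_N(H_0^2)\right]+(\gamma+\ln\Lambda)\overline{|\phi|^2}-2\gamma\bar S.\tag{6}
$$

For $\phi=(M,\vec0)$ and $\mu=\nu=0$, $T\to0$, this gives $M^2(\ln M-\frac12+\gamma)-2\gamma M$, with its minimum at $M=1$ as required.

### B. Tangents of the function $f$

The height above $f$ of its tangent at $\beta$ is

$$
d(\alpha,\beta)=f(\beta)+f'(\beta)(\alpha-\beta)-f(\alpha),\qquad \alpha,\beta\ge0 .\tag{7}
$$

We show that $d(\alpha,\beta)>0$ for all $\alpha\ne\beta$ under either of the conditions

$$
\text{(a)}\ \ \cosh(\mu/T)\le2,\qquad\qquad \text{(b)}\ \ \beta\ge4\mu^2 .\tag{8}
$$

Condition (a) also occurs in the BCS theory of polarized fermions [14]. It describes the wedge $\mu\le T\ln(2+\sqrt3)\approx1.317\,T$.

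Put $\xi=\sqrt u/T$ and $b=\cosh(\mu/T)$. Then $1/f'=2T\xi(\cosh\xi+b)/\sinh\xi$, and

$$
\sinh^2\xi\;\partial_\xi\frac1{2Tf'}=\sum_{j\ge1}(4^j-2jb)\frac{\xi^{2j+1}}{(2j+1)!}.\tag{9}
$$

The sequence $4^j/2j$ starts at 2 and increases. For $b\le2$ no coefficient is negative, so $f''<0$ for $u>0$. This settles case (a).

For $b>2$ the coefficients change sign once. Hence $f$ is first convex and then concave, with a single inflection point. With $q=e^{-\mu/T}$ we find

$$
\frac{d(0,4\mu^2)}T=\ln(1-q+q^2)+\frac\mu T\,\frac{q(1-q+2q^2)}{1+q^3}
\ge\frac{q}{1+q^3}\left[\frac\mu T(1-q+2q^2)-(1-q^2)\right],\tag{10}
$$

using $\ln y\ge1-1/y$. The right side is positive, because $\mu/T>1.31>1+q$.

Now $d(0,0)=0$ and $\partial_\beta d(0,\beta)=-\beta f''(\beta)$. Thus every $\beta\ge4\mu^2$ lies on the concave side and has $d(0,\beta)>0$. Its tangent lies above $f$ on the concave side. It also lies above $f$ at both ends of the convex interval, and hence throughout that interval. This settles case (b).

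### C. Comparison with a constant mean field

Take a constant field $\phi_*=(M,\Pi,0,0)$ and let $B$ be its squared Hamiltonian. With $R=M^2+\Pi^2$,

$$
B=\hat k^2+\nu^2+R-2\nu\tau_3(\sigma_3\hat k+\sigma_1M).\tag{11}
$$

Its eigenvalues are $u_\pm=(E\pm\nu)^2+\Pi^2$, with $E=\sqrt{k^2+M^2}$. Each is doubly degenerate. Writing $f'_\pm=f'(u_\pm)$, define

$$
X=\gamma-\int_0^\infty dk\left(f'_++f'_--\frac1{\sqrt{k^2+1}}\right),\qquad
Y=\nu M\int_0^\infty\frac{dk}E\,(f'_--f'_+).\tag{12}
$$

In the variables $(R,M)$, Eq. (6) gives $\pi\partial_R\Psi=X$ and $\pi\partial_M\Psi=2(Y-\gamma)$. The potential grows like $R\ln R$, so it has a minimum among the fields $\phi_*$. That minimum obeys

$$
Y+XM=\gamma,\qquad X\Pi=0,\qquad X\ge0 .\tag{13}
$$

The first equation excludes $M=0$.

Now let $\phi$ be arbitrary and put $A=H^2$. Squaring (3) gives

$$
A-B=|\phi|^2-R+\sigma_2(S'-2\nu P_3)-\sigma_1\tau_3\left[P_3'+2\nu(S-M)\right]-\sigma_1(\tau_1P_1'+\tau_2P_2').\tag{14}
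$$

This is a bounded multiplication operator. At fixed Bloch momentum $k$, let $|i\rangle,\alpha_i$ and $|j\rangle,\beta_j$ be the eigenvectors and eigenvalues of $A$ and $B$. Evaluating the trace in the basis $|j\rangle$, as in the proof of Klein's inequality, yields

$$
\mathcal D\equiv\frac\pi2\mathrm{Tr}\left[f(B)+f'(B)(A-B)-f(A)\right]
=\frac14\int_{\rm BZ}dk\sum_{i,j}|\langle i|j\rangle|^2\,d(\alpha_i,\beta_j).\tag{15}
$$

The cutoff can be removed here by dominated convergence. Indeed $|f_N''(u)|\le C(1+u)^{-3/2}$ uniformly in $N$, which gives $|d(\alpha,\beta)|\le C'(\alpha-\beta)^2(1+\beta)^{-3/2}$. Moreover $\sum_i|\langle i|j\rangle|^2(\alpha_i-\beta_j)^2\le\|A-B\|^2$.

The term linear in $A-B$ can be computed exactly, because

$$
f'(B)=\tfrac12(f'_++f'_-)+\tfrac12(f'_--f'_+)\,\tau_3(\sigma_3k+\sigma_1M)/E
$$

is translation invariant. Only the spatial average of (14) contributes, so the derivatives drop out. The Dirac trace removes the term $\sigma_2P_3$. We obtain

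$$
\pi\left(\Psi[\phi]-\Psi[\phi_*]\right)=\mathcal D+X\left(\overline{|\phi|^2}-R\right)+2(Y-\gamma)(\bar S-M).\tag{16}
$$

If $\phi_*$ satisfies the two equalities in (13), this becomes

$$
\boxed{\ \pi\left(\Psi[\phi]-\Psi[\phi_*]\right)=\mathcal D+X\,\overline{|\phi-\phi_*|^2}\ }\tag{17}
$$

Suppose that also $X\ge0$, and that every $\beta_j$ satisfies (8). Then both terms on the right are nonnegative.

It remains to discuss equality. For $\nu=0$ we have $Y=0$ and $X=\gamma/M>0$, so equality forces $\phi=\phi_*$. For $\nu>0$, equality requires $\mathcal D=0$ and hence $A=B$. By (14), $\vec P_\perp$ and $(S-M)^2+P_3^2$ are then constant. Since $|\phi|^2=R$ and $M\neq0$, $S$ is constant too. Equation (14) then gives $P_3=0$, $S=M$ and $|\vec P_\perp|=|\Pi|$.

We have proved the following.

**Theorem.** *Let $\gamma>0$, $\nu\ge0$ and $T>0$.*

*(a) If $\cosh(\mu/T)\le2$, then $\Psi$ has an absolute minimum among all periodic fields. It is constant, it solves (13), and it is unique up to rotations of $\vec P_\perp$.*

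*(b) For any $\mu/T$, a solution of (13) whose gap $E_g=\min_k\sqrt{u_-}$ satisfies $E_g\ge2\mu$ is the absolute minimum, and is unique in the same sense.*

The bare mass enters the uniqueness argument through $M\ne0$. For $M=0$, expression (14) also vanishes on a neutral chiral spiral. The spiral and the charged condensate are thus degenerate in the chiral limit, and a bare mass lifts the degeneracy in favor of the charged condensate.

### D. Pion condensation sheet and summary

Inside the wedge the phase diagram is now determined. Evaluate $X$ on the lowest constant field with $\Pi=0$. If $X\ge0$, this field is the equilibrium state. If $X<0$, the equilibrium state has $\Pi\neq0$ and solves $X=0$, $Y=\gamma$. The phase boundary is

$$
X(M,\Pi=0)=0,\qquad Y(M,\Pi=0)=\gamma .\tag{18}
$$

Since the minimum is unique, it varies continuously with the parameters. There is no first order transition. There is no tricritical point either, because for $\nu>0$ the Hessian

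$$
\pi\,\delta^2\Psi=\int_0^\infty dk\left[-\sum_\pm f''(u_\pm)\Big(\delta R\pm\frac{2\nu M}E\delta M\Big)^2+\frac{2\nu k^2}{E^3}(f'_--f'_+)\,\delta M^2\right]\tag{19}
$$

is positive definite. The coefficient of $\Pi^4$ therefore stays positive after $M$ is eliminated.

Where does this leave the neutral phase diagram of Refs. [3–5]? Suppose that, at some point of the wedge, a neutral crystal is at least as low as every neutral constant field. By uniqueness, the equilibrium state there has $\Pi\ne0$. This covers the crystal phase and the first order sheet.

On the second order sheet, expand (17) around the neutral constant field in the direction of the soft mode. Let $W$ be the part of (14) linear in this mode. It contains the term $2M\delta S$ and the term $-\sigma_1\tau_3(P_3'+2\nu\delta S)$, so it is nonzero for every nonconstant neutral mode. To second order,

$$
\mathcal D=\frac18\int_{\rm BZ}dk\sum_{j,j'}|W_{jj'}|^2\,\frac{f'(\beta_{j'})-f'(\beta_j)}{\beta_j-\beta_{j'}}>0 .\tag{20}
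$$

A soft mode therefore requires $X<0$.

**Hence every point of the neutral tricritical curve with $\cosh(\mu/T)\le2$ lies strictly inside the charged pion phase.** This includes the NJL endpoint and a neighborhood of it, for every $\gamma>0$.

The base of the diagram changes as well. For $T=0$ and $\mu+\nu<1$ the vacuum has $M=1$ and

$$
X=\gamma-\theta\tan\theta,\qquad \nu=\sin\theta .
$$

It becomes unstable at $\nu=m_\pi/2$, the threshold known from Ref. [9]. For $\gamma=0.1,0.3,0.5$ this threshold is $0.306,\ 0.498,\ 0.608$. The NJL edge of the octagon of Refs. [4,5] lies at $\nu=0.3853,\ 0.6142,\ 0.7334$, within $\mu+\nu<1$. In all three cases the vacuum is unstable along that entire edge.

## III. Determination of the tricritical curve in closed form

Outside the wedge a neutral crystal can exist, and we need the fourth order Landau coefficient on its second order sheet. We work at complex energies, where there are no small denominators. Degenerate perturbation theory is then unnecessary.

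For $\vec P_\perp=0$, $H$ is unitarily equivalent to $(h-\nu)\oplus(\nu-h)$, with $h=\sigma_3\hat k+\sigma_1S+\sigma_2P_3$. For $\mathrm{Im}\,z>0$, let $w(z)$ be the Floquet exponent of the growing solution of $h\psi=z\psi$.

We use the standard relation between this exponent and the determinant [15,16]. Per unit length and relative to the free operator, $\ln|\det(h-z)|$ equals $\mathrm{Re}\,w-\mathrm{Im}\,z$. Equation (6) becomes

$$
\pi\Psi=-\langle w+iz\rangle+(\gamma+\ln\Lambda)\overline{|\phi|^2}-2\gamma\bar S,\qquad
\langle g\rangle\equiv2\pi T\sum_{n=0}^{N-1}\sum_\pm\mathrm{Re}\,g(z=\nu\pm\mu+i\omega_n).\tag{21}
$$

For $S=M$, $P_3=0$ we have $w=\kappa=\sqrt{M^2-z^2}$, with $\mathrm{Re}\,\kappa\ge\mathrm{Im}\,z$. The gap equation reads

$$
2(\gamma+\ln\Lambda)-\langle1/\kappa\rangle=2\gamma/M .\tag{22}
$$

### A. Floquet exponent to fourth order

Write $S=M+s(x)$, with $s$ even and $P_3$ odd,

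$$
s=\sum_js_je^{2ijQx},\qquad P_3=i\sum_jp_je^{2ijQx},\qquad s_{-j}=s_j,\quad p_{-j}=-p_j .\tag{23}
$$

The Dirac equation is $\psi'=(iz\sigma_3+S\sigma_2-P_3\sigma_1)\psi$. The matrices $-\sigma_1$, $(M\sigma_3-iz\sigma_2)/\kappa$ and $(M\sigma_2+iz\sigma_3)/\kappa$ obey the Pauli algebra. In the basis where they take the standard form,

$$
\chi'=\begin{pmatrix}\kappa+Ms/\kappa&-v(-x)\\ v(x)&-\kappa-Ms/\kappa\end{pmatrix}\chi,\qquad v=P_3+\frac z\kappa s .\tag{24}
$$

The ratio $r=\chi_2/\chi_1$ for the growing solution is periodic, and

$$
r'+2\kappa r=v(x)-\frac{2M}\kappa sr+v(-x)r^2,\qquad
w=\kappa+\frac M\kappa s_0-\sum_jv_jr_j .\tag{25}
$$

Define $\rho_j=v_j/(\kappa+ijQ)$, where $v_j=zs_j/\kappa+ip_j$, and let $*$ denote convolution of Fourier coefficients. The first two iterates of (25) are

$$
r_j^{(1)}=\frac{\rho_j}2,\qquad r_j^{(2)}=-\frac M{2\kappa}\,\frac{(s*\rho)_j}{\kappa+ijQ}.
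$$

Now write $\sum v_jr_j=\sum\rho_j(\kappa+ijQ)r_j$ and use (25) once more. Through fourth order,

$$
\begin{aligned}
w={}&\kappa+\frac M\kappa s_0-\frac12\sum_jv_j\rho_j+\frac M{2\kappa}\sum_j\rho_j(s*\rho)_j\\
&-\frac{M^2}{2\kappa^2}\sum_j\frac{(s*\rho)_j^2}{\kappa+ijQ}-\frac18\sum_j\Big(\kappa+\frac i2jQ\Big)(\rho*\rho)_j^2 .
\end{aligned}\tag{26}
$$

The last sum has been symmetrized. All denominators have modulus at least $\omega_n$, so the iteration converges for small amplitudes, uniformly in $n$. The frequency sums of the cubic and quartic terms converge absolutely.

### B. Tricritical condition

Let the first harmonic $(s_1,p_1)$ be small. The cubic term in (26) couples its square to $s_0$ **and to the second harmonic** $(s_2,p_2)$. All three are therefore of second order in the amplitude, and all three affect $\Psi$ at fourth order. Higher harmonics enter at sixth order. Parity and isospin conservation forbid sources for the components omitted in (23).

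Inserting (26) into (21) and using (22), we find to this order

$$
\pi\,\delta\Psi=\sum_{j=1,2}(s_j,p_j)\,\mathcal M(jQ)\binom{s_j}{p_j}+\tfrac12\mathcal M_{11}(0)s_0^2-J_0s_0-J_Ss_2-J_Pp_2+\lambda_4 .\tag{27}
$$

The quadratic kernel is

$$
\mathcal M(Q)=\begin{pmatrix}\frac{2\gamma}M+(M^2+Q^2)L&QK\\[2pt] QK&\frac{2\gamma}M+Q^2L\end{pmatrix},\quad
L=\Big\langle\frac1{\kappa(\kappa^2+Q^2)}\Big\rangle,\quad K=\Big\langle\frac z{\kappa(\kappa^2+Q^2)}\Big\rangle .\tag{28}
$$

With

$$
\rho_\pm=\frac{zs_1/\kappa\pm ip_1}{\kappa\pm iQ},\qquad \tilde\rho_\pm=\frac{\rho_\pm}{\kappa\pm2iQ},
$$

the remaining coefficients are

$$
\begin{aligned}
J_0&=M\Big\langle\frac{\rho_+^2+\rho_-^2}{2\kappa}+\frac{zs_1}{\kappa^3}(\rho_++\rho_-)\Big\rangle,\\
J_S&=M\Big\langle\frac{\rho_+\rho_-}\kappa+\frac{zs_1}{\kappa^2}(\tilde\rho_++\tilde\rho_-)\Big\rangle,\qquad
J_P=M\Big\langle\frac{is_1}\kappa(\tilde\rho_+-\tilde\rho_-)\Big\rangle,\\
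\lambda_4&=\Big\langle\frac{M^2s_1^2}{2\kappa^2}\Big[\frac{(\rho_++\rho_-)^2}\kappa+\rho_+\tilde\rho_++\rho_-\tilde\rho_-\Big]\\
&\qquad+\frac18\left[4\kappa\rho_+^2\rho_-^2+(\kappa+iQ)\rho_+^4+(\kappa-iQ)\rho_-^4\right]\Big\rangle .
\end{aligned}\tag{29}
$$

On the second order sheet, $\det\mathcal M$ and $\partial_Q\det\mathcal M$ vanish, and $(s_1,p_1)$ is a null vector of $\mathcal M(Q)$. For this reason, readjusting $Q$ or $s_1/p_1$ matters only at sixth order.

We consider points at which this is the only soft mode, so that $\mathcal M_{11}(0)>0$ and $\mathcal M(2Q)$ is positive definite. Minimizing (27) over $s_0,s_2,p_2$ leaves the quartic coefficient

$$
\boxed{\ \lambda=\lambda_4-\frac{J_0^2}{2\mathcal M_{11}(0)}-\frac14\,(J_S,J_P)\,\mathcal M(2Q)^{-1}\binom{J_S}{J_P}\ }\tag{30}
$$

The tricritical curve is given by the gap equation (22) together with

$$
\det\mathcal M(Q)=0,\qquad\partial_Q\det\mathcal M(Q)=0,\qquad\lambda=0 .\tag{31}
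$$

These are four explicit equations for the five quantities $M,Q,\mu,\nu,T$. They hold for every $\gamma>0$.

The criterion of Refs. [5,8] varies only the constant mass and the amplitude of the first harmonic. It requires the Hessian determinant in the mass and the squared amplitude to vanish. By (27), this means $2\lambda_4\mathcal M_{11}(0)=J_0^2$, which is $\lambda=0$ without the last term of (30).

The omitted term is negative unless $J_S=J_P=0$. Apart from that exceptional case, the points selected by the earlier criterion have $\lambda<0$, so the transition there is already of first order.

### C. Stability in the charged channel

A solution of (31) is relevant only if the background is also stable against charged fluctuations. At second order these do not mix with neutral ones.

The propagator for mass $M$ is

$$
G(x)=\frac{e^{-\kappa|x|}}{2\kappa}\left(z+M\sigma_1+i\kappa\sigma_3\,\mathrm{sgn}\,x\right).
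$$

Let $u,d$ refer to $z=\mu\pm\nu+i\omega_n$, and put $\bar\kappa=(\kappa_u+\kappa_d)/2$. The mixed loop is

$$
\int dx\,e^{2iQx}\,\mathrm{tr}\left[G_u(x)\sigma_2G_d(-x)\sigma_2\right]=-\frac12\Big(\frac1{\kappa_u}+\frac1{\kappa_d}\Big)\frac{\bar\kappa^2+\nu^2}{\bar\kappa^2+Q^2}.
$$

Using (22), a perturbation $P_1=2c\cos2Qx$ changes $\pi\Psi$ by $c^2\,\mathcal C(Q)$, where

$$
\mathcal C(Q)=\frac{2\gamma}M+2\pi T\,(Q^2-\nu^2)\sum_{n\ge0}\mathrm{Re}\,\frac{\kappa_u^{-1}+\kappa_d^{-1}}{\bar\kappa^2+Q^2}.\tag{32}
$$

Stability requires $\mathcal C\ge0$ at all wave numbers. Note that $\mathcal C(0)=2X$.

## IV. Results and discussion

We now solve (31) to leading order in three limits.

### A. Light quarks at $\mu=0$

At $\mu=0$, Eqs. (31) also give the tricritical point of the one-flavor NJL model with chemical potential $\nu$. That model has no charged pions, and independent HF results exist for it.

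For $\gamma\to0$, take $M,Q,\nu$ of order $\gamma^{1/3}$ and $T$ near $T_c=e^{C_E}/\pi$, where $C_E$ is Euler's constant. Then $\rho_\pm\simeq i(s_1\pm p_1)/\omega_n$. All sums reduce to

$$
I=\langle\omega_n^{-3}\rangle\simeq\frac8a,\qquad a=\frac{16e^{2C_E}}{7\zeta(3)}\approx6.032 .
$$

We find $L=I$, $K=-2\nu I$, and

$$
\begin{gathered}
J_0=-MI(3s_1^2+p_1^2),\qquad J_S=-MI(3s_1^2-p_1^2),\qquad J_P=-2MIs_1p_1,\\
\lambda_4=\tfrac14I\left(3s_1^4+2s_1^2p_1^2+3p_1^4\right).
\end{gathered}\tag{33}
$$

The gap equation becomes $2\ln(T/T_c)+I(\nu^2+M^2/2)=2\gamma/M$. Together with the first two conditions in (31), it is solved in terms of $t=8\nu^2/M^2>2$ by

$$
M^3=\frac{2a\gamma t}{(t-2)^2},\qquad Q^2=M^2\frac{t^2-4}{8t},\qquad 1-\frac T{T_c}=\frac{M^2}a\Big(4-\frac2t\Big).\tag{34}
$$

The null vector is $(s_1,p_1)=(\sqrt{t-2},\sqrt{t+2})$, and $\det\mathcal M(2Q)=9I^2Q^4$. The three terms of (30) give

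$$
\frac\lambda{2I}=t^2+2-\frac{32t(t-1)^2}{(t+2)^2}-\frac{8t(t^2-2)}{(t+2)^2}
=\frac{(t-2)(t^3-34t^2+2t-4)}{(t+2)^2}.\tag{35}
$$

The cubic has a single root with $t>2$. If the second harmonic is dropped, one obtains $t^4-28t^3+70t^2-24t+8=0$ instead. The results compare as follows.

| | $t$ | $2\nu/\gamma^{1/3}$ | $\sqrt{a(1-T/T_c)}/\gamma^{1/3}$ |
|---|---|---|---|
| Eq. (35) without the second harmonic | 25.267 | 2.935 | 1.635 |
| Ref. [8] | | 2.935 | 1.635 |
| **Eq. (35)** | 33.945 | **3.039** | **1.464** |
| Full HF calculation [7] | | 3.039 | 1.464 |

The truncated formula reproduces Ref. [8], and the complete one reproduces Ref. [7] in every quoted digit. The discrepancy was caused by the missing harmonic, and the older HF values are the correct ones.

### B. The GN end of the curve

Define $F_j=\langle z^2\kappa^{-2j-1}\rangle$. From (22) and (28),

$$
\mathcal M_{11}(Q)=\mathcal M_{11}(0)-F_2Q^2+F_3Q^4+\dots
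$$

The cusp of the massive GN model is the critical point of its homogeneous potential [6]. There $\mathcal M_{11}(0)=F_2=0$, and the fourth derivative of $\pi\Psi$ is $15M^2F_3$. We assume this critical point to be nondegenerate, $F_3>0$.

Near the cusp $Q$ is small, and

$$
\frac{\det\mathcal M}{\mathcal M_{22}}\simeq\mathcal M_{11}(0)-(F_2+\epsilon)Q^2+F_3Q^4,\qquad \epsilon=\frac{MK(0)^2}{2\gamma}.\tag{36}
$$

On the second order sheet we can therefore write

$$
\mathcal M_{11}(0)\simeq F_3Q^4,\qquad F_2=yF_3Q^2,\qquad\epsilon\simeq(2-y)F_3Q^2 ,\tag{37}
$$

which defines $y$.

Set $s_1=1$. Sums that are odd in $z$ are odd in $\nu$, so $p_1$ and $J_P$ are $O(\nu Q)$ and do not contribute at leading order. Expanding (29) in $Q$ gives

$$
J_0\simeq M(3F_2-5F_3Q^2),\qquad J_S\simeq M(3F_2-15F_3Q^2),\qquad\lambda_4\simeq\tfrac{15}4M^2F_3 .
$$

At wave number $2Q$ the kernel (36) equals $9F_3Q^4$. Hence

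$$
\lambda\simeq\tfrac14M^2F_3\left[15-2(3y-5)^2-(y-5)^2\right].\tag{38}
$$

At $\nu=0$ we have $y=2$ and $\lambda>0$, in agreement with the second order transition of the GN model. For $\epsilon>0$ the admissible zero is $y=(35-\sqrt{85})/19$. Thus

$$
Q^2\simeq\frac{\sqrt{85}-3}4\,\frac\epsilon{F_3}.\tag{39}
$$

At the cusp, $\partial_\nu K(0)=\langle\kappa^{-3}\rangle+3F_2=-2\gamma/M^3$, so that $\epsilon\simeq2\gamma\nu^2/M^5$. The tricritical wave number therefore grows linearly with $\nu$.

Without the last term in (38), $Q^2$ would be too small by a factor of about 1.94. Both criteria nevertheless converge to the cusp as $\nu\to0$. This is why the test against the GN model in Ref. [5] could not detect the omission.

This end of the curve passes the charged test. At the cusp $\mathcal M_{11}(Q)\ge0$ for all $Q$, and

$$
\mathcal C(Q)=\mathcal M_{22}(Q)=\frac{Q^2\mathcal M_{11}(Q)+2\gamma M}{M^2+Q^2}>0 .
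$$

Since $\mathcal C$ grows like $\ln Q$, positivity persists for small $\nu$.

### C. Heavy quarks

In Ref. [5] the middle ("up") section of the curve was found to have nearly constant $T$ and $\mu+\nu$, and a heavy quark treatment was suggested. Let $\gamma\to\infty$ at fixed $\mu-\nu\in(-1,1)$, with $T$ and $1-\mu-\nu$ of order $\gamma^{-2}$.

The sums are dominated by the upper sign in (21), with $\kappa^2\simeq2(M-z)$. Put $\eta=(\mu+\nu-M)/T$ and $\ell_s=\mathrm{Li}_s(-e^\eta)$. The partial fraction series of the polylogarithm and the gap equation give

$$
\langle\kappa^{-3}\rangle\simeq\sqrt{\frac\pi{2T}}\;\ell_{-1/2},\qquad 1-M\simeq-\frac1{2\gamma}\sqrt{\frac{\pi T}2}\;\ell_{1/2}.
$$

The sums $F_2$ and $F_3$ are positive multiples of $\partial_\eta\ell_{-1/2}$ and $\partial_\eta^2\ell_{-1/2}$. Their natural sizes are $\gamma^3$ and $\gamma^5$.

Near the homogeneous critical point, again taken to be nondegenerate, $K(0)\simeq\langle\kappa^{-3}\rangle\simeq-2\gamma$ and $\epsilon\simeq2\gamma$. Equation (39) then gives $Q^2\sim\gamma^{-4}\ll|\kappa|^2$. The terms neglected in (38), including those with $p_1\simeq Q$ and $J_P\sim\gamma$, are of relative order $\gamma^{-2}$. The long wave expansion is thus consistent.

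By (37), $\mathcal M_{11}(0)$ and $F_2$ are negligible on their natural scales. To leading order, the tricritical curve is

$$
T=\frac{\pi\,\ell_{-1/2}^2}{8\gamma^2},\qquad \mu+\nu=1+T\Big(\eta-\frac{\ell_{1/2}}{\ell_{-1/2}}\Big),\tag{40}
$$

with $\eta$ at the minimum of $\ell_{-1/2}$. Neither expression depends on $\mu-\nu$, which accounts for the straight, level section seen in Ref. [5]. In this regime $\kappa_d$ is of order 1, so $\mathcal C\ge2\gamma-O(1)$ and the charged channel is stable.

### D. Extent of the tricritical curve

At its GN end the curve is stable against charged fluctuations. Wherever it enters the wedge $\cosh(\mu/T)\le2$, it has $\mathcal C(0)<0$. A continuous solution of (31) joining the two faces must therefore meet the charged instability, $\min_Q\mathcal C(Q)=0$, before reaching the wedge. It cannot be an equilibrium tricritical curve beyond that point. On the NJL face, the crystal, its first order line and its tricritical point are all replaced by a homogeneous pion condensate, bounded by the second order line (18).

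The two parts of this work differ in scope. The theorem of Sect. II is global and compares all periodic fields. Equations (31) and (32) are exact but local conditions. Outside the domain of the theorem, they do not exclude an earlier first order transition to a different state, such as a charged crystal. We have not evaluated them numerically at intermediate $\gamma$, and the structure of the inhomogeneous charged phases remains open.
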